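\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand\dd{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An elementary approach to regularity points and Jensen measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feinstein and Yang showed that each compact subset $K$ of the open unit disc lies in a Swiss cheese set $X$ such that regularity of $R(X)$ fails at no point outside $K$, while the functions in $R(X)$ satisfy the Denjoy--Carleman condition on every line segment in $K$. They deduced that regularity can fail on a set of positive area even when all Jensen measures are trivial. We give a short proof of these results from Cauchy's formula and Runge's theorem. It also shows that regularity can be made to fail along every non-degenerate continuum in $K$.
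\end{abstract}

\maketitle

\section{Introduction}

In \cite{F}, Feinstein found a Swiss cheese set $X$ for which $R(X)$ is not regular although all its Jensen measures are trivial. Feinstein and Yang \cite[Theorem~4.5, Corollary~4.6 and Theorem~4.7]{FY} built such sets around prescribed compact sets, and so obtained failure of regularity on a set of positive area. Their proof rests on four substantial results: McKissick's lemma \cite{McK,Ko}, the Denjoy--Carleman theorem, a connectedness theorem for hulls from \cite{FS}, and Mergelyan's theorem. The later example of Feinstein and Morley \cite{FM} also uses a form of the Denjoy--Carleman theorem. In this note we prove the three results of \cite{FY} without quoting any of these tools.

In Section~3 we obtain the functions which give regularity from the explicit product
\[ \prod_{n\geq p}\frac1{1-100z^{2^n}}. \]
Products with poles at scaled roots of unity were used for this purpose by K\"orner \cite{Ko}. A detailed account of his argument, and the use of inversion to exchange the two sides of a circle, can be found in Izzo's paper \cite[Sections~3 and~4]{I}. That argument passes through three preparatory lemmas and an induction over three ranges of $\abs z$. The advantage of our choice is that the numbers $100z^{2^n}$ form an orbit of $w\mapsto w^2/100$, from which uniform convergence follows in a few lines. As a by-product, we get examples in which points of continuity differ from R-points, without the prime ends used in \cite[Section~3]{FY}.

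In Section~4 we prove the main theorem. We keep from \cite{F,FY} the plan of deleting very small discs for each rational circle, and we keep the logarithmic bound for derivatives from \cite{FY}. However, we do not derive the failure of regularity from that bound. It comes directly from Cauchy's formula, after Runge's theorem has been used to make the kernel small away from $K$. This is in the spirit of Borel's treatment of uniqueness for monogenic functions \cite{B}; see also \cite{Br} for quasianalyticity on Swiss cheese sets. The argument applies to any connected subset of $K$, whether or not it contains a line segment.

\section{Preliminaries}

We write $\Delta$ for the open unit disc and $\abs f_E$ for the supremum of $\abs f$ on a set $E$. Our \emph{Swiss cheese sets} have the form $\overline\Delta\setminus\bigcup_{j=1}^\infty D_j$, where the $D_j$ are open discs in $\C$. As in \cite{F,FY}, these discs may overlap. The \emph{boundary measure} associated with such a presentation is $1/(2\pi)$ times the sum of the arc length measures on $\partial\Delta$ and on the circles $\partial D_j$. Thus each circle contributes a mass equal to its radius.

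For a non-empty compact set $X\subseteq\C$, let $R_0(X)$ be the algebra of rational functions with poles off $X$, and let $R(X)$ be its uniform closure on $X$. The characters of $R(X)$ are the evaluations at points of $X$. Given $x\in X$, the ideal $M_x$ consists of the functions in $R(X)$ which vanish at $x$, and $J_x$ consists of those which vanish on a neighbourhood of $x$ in $X$. Following \cite{FS}, we call $x$ a \emph{point of continuity} if $J_y\subseteq M_x$ only for $y=x$, and an \emph{R-point} if $J_x\subseteq M_y$ only for $y=x$. Regularity of $R(X)$ amounts to the condition that $J_x\nsubseteq M_y$ whenever $x\neq y$.

A \emph{Jensen measure} for $x$ is a Borel probability measure $\mu$ on $X$ with
\[ f(x)=\int f\dd\mu\quad\text{and}\quad \log\abs{f(x)}\leq\int\log\abs f\dd\mu\qquad(f\in R(X)). \]
It is \emph{trivial} if $\mu(\{x\})=1$.

We use Runge's theorem in two forms (see \cite[Chapter~VIII, \S1]{C}). Let $E\subseteq\C$ be compact.
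\begin{itemize}
\item[(R1)] If $x$ and $y$ lie in the same component of $\C\setminus E$, then $1/(z-y)$ is a uniform limit on $E$ of polynomials in $1/(z-x)$.
\item[(R2)] If $\C\setminus E$ is connected, then each function holomorphic near $E$ is a uniform limit on $E$ of polynomials.
\end{itemize}

\section{An infinite product and regularity points for $R(X)$}

The following is a version of McKissick's lemma for either side of a circle.

\begin{lemma}\label{product}
Let $\Gamma$ be a circle, let $G$ be one of the two components of $\C\setminus\Gamma$, and let $\varepsilon>0$. There is a sequence of open discs, with union $U$, having the following properties.
\begin{itemize}
\item[(i)] The discs lie within distance $\varepsilon$ of $\Gamma$, and their radii have sum less than $\varepsilon$. Their closures are pairwise disjoint subsets of $G$ which accumulate only on $\Gamma$.
\item[(ii)] Some sequence of rational functions with poles in $U$ converges uniformly on $\C\setminus U$ to a function $F$ whose zero set is exactly $\C\setminus G$.
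\end{itemize}
\end{lemma}

\begin{proof}
We may suppose that $\Gamma=\partial\Delta$. Put $N_n=2^n$ if $G=\Delta$, and $N_n=-2^n$ otherwise. Fix an integer $p\geq5$, and for $n\geq p$ set
\[ w_n=100z^{N_n},\qquad P_n=\prod_{j=p}^n\frac1{1-w_j}. \]
For each $n\geq p$, take the open discs of radius $8\cdot4^{-n}$ centred at the $2^n$ solutions of $w_n=1$. These centres are equally spaced on the circle of radius $\rho_n=100^{-1/N_n}\in(1/2,2)$. The $\rho_n$ tend monotonically to $1$, and both $\abs{\rho_{n+1}-\rho_n}$ and the distance between neighbouring centres exceed $2^{-n}$. All the radii together have sum $16\cdot2^{-p}$. So (i) holds when $p$ is large.

We have $\abs{1-w_n}\geq2^{-n}$ off $U$. Indeed, if $w_n(z)=1+u$ with $\abs u<2^{-n}$, then $z=\zeta(1+u)^{1/N_n}$ for some $\zeta$ with $w_n(\zeta)=1$. The derivative of $(1+u)^{1/N_n}$ has modulus at most $4\cdot2^{-n}$ for $\abs u\leq1/2$, so $\abs{z-\zeta}<8\cdot4^{-n}$.

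Now fix $z\notin U$. If $z\in G$, then $w_n\to0$, and we let $m\geq p$ be the first index with $\abs{w_m}<5$. Otherwise $\abs{w_n}\geq100$ for all $n$, and we put $m=\infty$. The factors of $P_n$ with $j<m$ have modulus at most $1/4$, and the factor with $j=m$ has modulus at most $2^m$. Since $w_{j+1}=w_j^2/100$, we have $\abs{w_j}\leq4^{m-j}$ for $j>m$, so the remaining factors contribute at most $\prod_{i\geq1}(1-4^{-i})^{-1}<2$. Therefore, with $c=2\cdot4^p$,
\[ \abs{P_n}\leq c\,2^{-\min(m,n)}. \]
For $p<n\leq m$ this gives $\abs{P_n-P_{n-1}}\leq3c\,2^{-n}$, and for $n>m$ it gives
\[ \abs{P_n-P_{n-1}}=\abs{w_nP_n}\leq4^{m-n}c\,2^{-m}\leq c\,2^{-n}. \]
Hence $(P_n)$ converges uniformly off $U$. The limit is zero where $m=\infty$. It is non-zero where $m<\infty$, because there $\sum\abs{w_j}<\infty$.
\end{proof}

The lemma quickly gives the existence statements in \cite[Theorems~3.3 and~3.4]{FY}. We use the same idea of a chain of domains through which zeros spread in one direction, though our sets, unlike theirs, have disconnected complements. This result is not needed in Section~4.

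\begin{theorem}
There are Swiss cheese sets $X_1$ and $X_2$ such that $R(X_1)$ has a single point of continuity and no R-points, while $R(X_2)$ has a single R-point and no points of continuity.
\end{theorem}

\begin{proof}
For each $m\geq1$, apply Lemma~\ref{product} to the circle $\abs z=2^{-m}$ with $\varepsilon=2^{-m-2}$, obtaining a function $F_m$. Delete all the resulting discs from $\overline\Delta$. Call the remaining set $X_1$ if $G$ is always the inside of the circle, and $X_2$ if it is always the outside.

In each annulus $2^{-m-1}\leq\abs z\leq2^{-m}$, the part belonging to $X_i$ is the closure of a connected open set. So a function $f\in R(X_i)$ which vanishes near one point of this part vanishes on all of it. In $X_1$, each circle $\abs z=2^{-m}$ with $m\geq1$ is the inner edge of a thin annulus with no holes. If $f$ vanishes on the circle, then its Laurent coefficients on this annulus vanish. Zeros therefore spread outwards, and $J_x\subseteq M_y$ whenever $\abs x\leq\abs y$. Thus there are no R-points, and only $0$ can be a point of continuity. It is one, because $F_m\in J_y\setminus M_0$ when $2^{-m}<\abs y$.

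In $X_2$, zeros spread inwards, so $J_y\subseteq M_x$ whenever $\abs x\leq\abs y$, while $F_m\in J_0\setminus M_y$ when $2^{-m}<\abs y$. This exchanges the two conclusions.
\end{proof}

\section{Non-regular algebras with only trivial Jensen measures}

We first record the usual Cauchy estimate for Swiss cheese sets, keeping the function under the integral sign.

\begin{lemma}\label{cauchy}
Let $Y=\overline\Delta\setminus\bigcup_jD_j$ have boundary measure $\sigma$, and let $k\geq0$. Suppose that $y\in\Delta\setminus\bigcup_j\overline{D_j}$ and that $\abs{z-y}^{-k-1}$ is $\sigma$-integrable. Then
\[ \abs{g^{(k)}(y)}\leq k!\int_Y\frac{\abs{g(z)}}{\abs{z-y}^{k+1}}\dd\sigma(z)\qquad(g\in R_0(Y)). \]
\end{lemma}

\begin{proof}
For large $N$, the function $g$ has no poles on $Y_N=\overline\Delta\setminus\bigcup_{j\leq N}D_j$. The interior of $Y_N$ contains $y$ and is bounded by finitely many arcs of our circles. Cauchy's formula therefore gives the inequality with the integral taken over $Y_N$. Let $N\to\infty$ and use dominated convergence.
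\end{proof}

The next lemma is a well-known consequence of Mergelyan's theorem. Koebe's square root trick gives a direct proof.

\begin{lemma}\label{koebe}
Let $K\subseteq\C$ be compact, with empty interior and connected complement. Let $x\in K$, and let $\mu$ be a probability measure on $K$ with $\int Q\dd\mu=Q(x)$ for all polynomials $Q$. Then $\mu(\{x\})=1$.
\end{lemma}

\begin{proof}
Join a point $b\notin K$ to infinity by a polygonal path $\gamma$ in $\C\setminus K$, and let $a$ be a point of $\gamma$ nearest to $x$. On $\C\setminus\gamma$ there is a holomorphic function $s$ with
\[ s(z)^2=\frac{z-a}{x-a}=1+\frac{z-x}{x-a},\qquad s(x)=1. \]
On the disc $\abs{z-x}<\abs{x-a}$ we have ${\rm Re}\,s>0$, and elsewhere $\abs{s^2-1}\geq1$. In both cases $\abs{1+s}\geq1/3$. So $h=2/(1+s)$ is holomorphic near $K$ and $\abs h\leq6$. By (R2), $\int h\dd\mu=h(x)=1$. Now let $b$ run through a sequence in $\C\setminus K$ tending to $x$. Then $a\to x$, so $h\to0$ pointwise on $K\setminus\{x\}$, and dominated convergence gives $\mu(\{x\})=1$.
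\end{proof}

We come to the main theorem. Parts (a) and (b) make up \cite[Theorem~4.5]{FY}, and part (c) takes the place of the Denjoy--Carleman theorem in the applications. Derivatives on a segment are taken along that segment, and we read $1/0$ as $\infty$.

\begin{theorem}\label{main}
Every compact set $K\subseteq\Delta$ is contained in a Swiss cheese set $X$ with the following properties.
\begin{itemize}
\item[(a)] All points of $X\setminus K$ are points of continuity and R-points for $R(X)$.
\item[(b)] If $I\subseteq K$ is a closed line segment and $f\in R(X)$, then $f$ has derivatives of all orders on $I$, and $\sum_{k=1}^\infty\abs{f^{(k)}}_I^{-1/k}=\infty$.
\item[(c)] If $x$ and $y$ lie in the same component of $K$, then $J_x\subseteq M_y$.
\end{itemize}
\end{theorem}

\begin{proof}
If $K$ is a single point, then (a) makes $R(X)$ regular, which also settles the case $K=\emptyset$. So suppose that $K\neq\emptyset$, and write $\delta(z)=\dist(z,K)$.

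Let $S$ be the set of pairs $(x,y)$ of distinct points lying in the same component of $K$. Choose a sequence $(x_n,y_n)$ in $S$ which has every member of $S$ as a subsequential limit. By (R1), there are polynomials $Q_n$ such that
\[ h_n(z)=\frac1{z-y_n}-Q_n\Bigl(\frac1{z-x_n}\Bigr) \]
satisfies $\abs{h_n}\leq1/n$ on the compact set $\{1/n\leq\delta\leq n\}$. (If $S$ is empty, put $h_n=0$.) On $\C\setminus K$ define
\[ W=\sup_{n\geq1}\abs{h_n}+\sup_{k\geq0}\frac1{\delta^{k+1}(\log(k+2))^k}. \]
Each supremum is over a sequence of continuous functions tending to zero locally uniformly on $\C\setminus K$. Hence $W$ is a Borel function which is bounded on compact subsets of $\C\setminus K$.

Consider the circles with centre in $\Q+i\Q$ and rational radius which miss $K$, and list all their insides and outsides as $G_1,G_2,\dots$. Choose a compact neighbourhood $A_m$ of $\partial G_m$ which misses $K$. Apply Lemma~\ref{product} to $G_m$, with $\varepsilon$ so small that the discs lie in $A_m$ and $\varepsilon\abs W_{A_m}\leq2^{-m}$. Delete all these discs from $\overline\Delta$ to obtain $X\supseteq K$. The boundary measure $\sigma$ then satisfies
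\begin{equation}\label{weight}
C:=\int W\dd\sigma\leq\abs W_{\partial\Delta}+1<\infty.
\end{equation}

(a) Let $x\in X\setminus K$ and $y\in X\setminus\{x\}$. One of our circles has $x$ inside it and $y$ outside it. The function given by Lemma~\ref{product} for the inside belongs to $J_y\setminus M_x$, and the function for the outside belongs to $J_x\setminus M_y$.

(b) For $y\in K$ and $z\notin K$ we have $\abs{z-y}^{-k-1}\leq(\log(k+2))^kW(z)$. So Lemma~\ref{cauchy} and \eqref{weight} give
\[ \abs{g^{(k)}}_K\leq C\,k!\,(\log(k+2))^k\abs g_X\qquad(g\in R_0(X),\ k\geq0). \]
If a sequence in $R_0(X)$ converges uniformly on $X$ to $f$, then its derivatives of each order are therefore uniformly Cauchy on $I$. Thus $f$ is infinitely differentiable on $I$ and obeys the same bounds there. In particular $\abs{f^{(k)}}_I^{1/k}=O(k\log k)$, and the series diverges.

(c) Let $(x,y)\in S$ and $f\in J_x$. Take an open disc $B$ centred at $x$, so small that $f=0$ on $X\cap\overline B$ and $y\notin\overline B$. Regard $B$ as one more hole: put $Y=X\setminus B$, and let $\sigma'$ be its boundary measure, which is $\sigma$ plus the contribution of $\partial B$.

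Suppose that $x_n\in B$ and $y_n\notin\overline B$. For $g\in R_0(X)$, the function $(z-y_n)h_n(z)g(z)$ belongs to $R_0(Y)$ and takes the value $g(y_n)$ at $y_n$. Both $1/(z-y_n)$ and $h_n$ are $\sigma'$-integrable, by \eqref{weight}. Lemma~\ref{cauchy}, with $k=0$, gives
\[ \abs{g(y_n)}\leq\int_Y\abs{gh_n}\dd\sigma'. \]
Let $g\to f$ uniformly on $X$. As $f$ vanishes on $Y\cap\partial B$, we obtain
\[ \abs{f(y_n)}\leq\abs f_X\int\abs{h_n}\dd\sigma. \]
The last integral tends to zero as $n\to\infty$, because $h_n\to0$ off $K$ and $\abs{h_n}\leq W$. Passing to a subsequence along which $(x_n,y_n)\to(x,y)$, we conclude that $f(y)=0$.
\end{proof}

The proof allows each $\varepsilon$ to be decreased, so the sum of the radii of the deleted discs can be made as small as we wish. When $I$ is a line segment, the next result is \cite[Corollary~4.6]{FY}.

\begin{corollary}\label{jensen}
Let $K\subseteq\Delta$ be compact, with empty interior and connected complement, and let $X$ be as in Theorem~\ref{main}. Then every Jensen measure for $R(X)$ is trivial. If $I\subseteq K$ is connected and has more than one point, then $I$ contains no R-points and no points of continuity, and $R(X)$ is not regular.
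\end{corollary}

\begin{proof}
The assertions about $I$ follow from (c). Suppose that $\mu$ is a non-trivial Jensen measure for $x\in X$, and let $y\neq x$ be any point of its closed support. Each $f\in J_y$ vanishes on a set of positive measure, so Jensen's inequality gives $f(x)=0$. Thus $J_y\subseteq M_x$, and (a) shows that both $x$ and $y$ lie in $K$. Hence $\mu$ is supported on $K$, and Lemma~\ref{koebe} gives a contradiction.
\end{proof}

Finally we recover the example of positive area, \cite[Theorem~4.7]{FY}.

\begin{theorem}
Let $E\subseteq[-1/2,1/2]$ be a compact, nowhere dense set of positive length, and let $K=E+i[-1/2,1/2]$. There is a Swiss cheese set $X\supseteq K$ such that all Jensen measures for $R(X)$ are trivial, and such that the set of points of continuity and the set of R-points are both equal to $X\setminus K$.
\end{theorem}

\begin{proof}
The set $K\subseteq\Delta$ has empty interior and connected complement, and its components are vertical segments. Apply Theorem~\ref{main}(a) and Corollary~\ref{jensen}.
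\end{proof}

The same proof applies when $K$ is any Jordan arc in $\Delta$, for instance one of positive area with no rectifiable subarcs.

The example in \cite{FM} is a \emph{classical} Swiss cheese set: the deleted discs have summable radii, and their closures are pairwise disjoint and lie in the interior of the large disc. Our discs may overlap, and we have not addressed the following.

\begin{question}
For which $K$ can the set $X$ in Theorem~\ref{main} be chosen to be classical?
\end{question}

\end{document}
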